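\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[]{How much must an oscillatory function vanish?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose a continuous function $f$ on a compact $n$-dimensional manifold is orthogonal to all Laplacian eigenfunctions with eigenvalue at most $\lambda$. We prove, for every $1<p\leq\infty$,
$$ \Hn\{f=0\} \gtrsim_p \sqrt{\lambda}\left(\frac{\|f\|_{L^1}}{\|f\|_{L^p}}\right)^{\frac{p}{p-1}}.$$
The exponent is optimal on every closed manifold with $n \geq 2$; for $p=\infty$ this disproves a conjecture of Steinerberger. If the manifold is closed and real-analytic and $f$ only involves eigenvalues up to $\mu$, then the norms can be removed altogether:
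$$ \Hn\{f=0\} \gtrsim \sqrt{\lambda}\left(\frac{\lambda}{\mu}\right)^{\frac{n-1}{2}}\left(\log\frac{e\mu}{\lambda}\right)^{-n-2}.$$
The power of $\lambda/\mu$ is optimal. In particular, the Donnelly--Fefferman theorem holds for arbitrary linear combinations of eigenfunctions with comparable eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction.}
Sturm proved that a nontrivial linear combination of the $i$-th through $j$-th eigenfunctions of a Sturm--Liouville problem has at least $i-1$ and at most $j-1$ roots (see \cite{BH}). On an $n$-dimensional manifold, the number of roots is replaced by the measure of the zero set $Z(f)=\{x: f(x)=0\}$. For a single eigenfunction with eigenvalue $\lambda$, Donnelly \& Fefferman \cite{DF} proved Yau's prediction $\Hn(Z(f))\sim\sqrt\lambda$ for real-analytic metrics, and Logunov \cite{Log} proved the lower bound for smooth metrics. The upper half of Sturm's theorem is also known for analytic metrics: sums of eigenfunctions with eigenvalues at most $\mu$ satisfy $\Hn(Z(f))\lesssim\sqrt\mu$ (Lin \cite{Lin}, Jerison \& Lebeau \cite{JL}).

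The lower half was taken up by Steinerberger \cite{St1}. For $f$ almost orthogonal to all eigenfunctions with eigenvalue at most $\lambda$, his main theorem reads
$$ \Hn(Z(f))\gtrsim \left(\frac{\|f\|_{L^1}}{\|f\|_{L^\infty}}\right)^{2-\frac1n}\frac{\sqrt\lambda}{(\log\lambda)^{n/2}}.$$
Later progress came from optimal transport \cite{St2,SS}. Carroll, Massaneda \& Ortega-Cerd\`a \cite{CMO} removed the logarithm. Their Wasserstein estimate and the indeterminacy inequality of Cavalletti \& Farinelli \cite{CF} (see also \cite{DPF}, and \cite{Ji} for one dimension) together give the best bound known to us: on closed manifolds and under exact orthogonality,
\begin{equation}\label{known}
\Hn(Z(f))\gtrsim\sqrt\lambda\,\frac{\|f\|_{L^1}}{\|f\|_{L^\infty}}.
\end{equation}
A heuristic in \cite{St1} and examples on spheres led Steinerberger \cite[\S 3.4]{St2} to conjecture
\begin{equation}\label{conj}
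\Hn(Z(f))\gtrsim\sqrt\lambda\left(\frac{\|f\|_{L^1}}{\|f\|_{L^\infty}}\right)^{1-\frac1n}.
\end{equation}

Unlike Sturm's theorem, all these estimates depend on the coefficients of $f$. Even if $f$ only involves eigenvalues in $(\lambda,2\lambda]$, the ratio of norms can be of size $\lambda^{-n/2}$, and then the right-hand side of \eqref{known} tends to zero. Decio \cite{De} observed that sums of eigenfunctions can have arbitrarily small nodal components and identified this as an obstacle to lower bounds, even on surfaces. We determine the correct dependence on the norms, and we then show that finite sums on analytic manifolds obey a bound in which the coefficients do not appear.

\subsection{The Main Result.}
Throughout, $(M,g)$ is smooth, compact, connected and of dimension $n\geq2$; if there is a boundary, we impose Neumann conditions. We write $-\Delta\phi_k=\lambda_k\phi_k$ for an orthonormal basis of eigenfunctions and $\Pi_\lambda$ for the orthogonal projection onto those with $\lambda_k\leq\lambda$. We always assume that $\lambda\geq1$ and that $f$ is real and not identically zero. Implicit constants depend only on $(M,g)$ unless indicated otherwise. The relevant quantity turns out to be the volume that is needed to hold a third of the mass,
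$$ V(f)=\min\left\{|A| : A \subset M,\ \int_A|f|\geq\frac13\|f\|_{L^1}\right\}.$$

\begin{theorem}[Main result]\label{t1}
If $f\in C^0(M)$ and $\|\Pi_\lambda f\|_{L^1}\leq\frac14\|f\|_{L^1}$, then
$$ \Hn(Z(f))\gtrsim\sqrt\lambda\,V(f)+V(f)^{1-\frac1n}.$$
In particular, for all $1<p\leq\infty$,
$$ \Hn(Z(f))\gtrsim\sqrt\lambda\left(\frac{\|f\|_{L^1}}{3\|f\|_{L^p}}\right)^{\frac{p}{p-1}}.$$
\end{theorem}

This is optimal on every closed manifold and in the entire range of parameters.

\begin{theorem}\label{t2}
Let $M$ be closed. For all $\lambda\geq1$ and $0<v\leq1$ there is $f\in C^\infty(M)$ with $\Pi_\lambda f=0$,
$$ V(f)\sim\frac{\|f\|_{L^1}}{\|f\|_{L^\infty}}\sim v\qquad\mbox{and}\qquad \Hn(Z(f))\sim\sqrt\lambda\,v+v^{1-\frac1n}.$$
\end{theorem}

\noindent\textit{Comments.}

\textbf{1.} By H\"older's inequality,
\begin{equation}\label{holder}
\frac{\|f\|_{L^1}}{\|f\|_{L^\infty}}\leq\left(\frac{\|f\|_{L^1}}{\|f\|_{L^p}}\right)^{\frac p{p-1}}\leq 3^{\frac p{p-1}}\,V(f).
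\end{equation}
Thus Theorem \ref{t1} contains \eqref{known} as its weakest case, and it is unaffected by tall peaks that carry little mass. Its hypothesis follows from the almost orthogonality $\|\Pi_\lambda f\|_{L^2}\leq c\|f\|_{L^1}$ assumed in \cite{St1}. The case $p=2$ extends an inequality of Hezari \& Sogge \cite{HS} for single eigenfunctions to all oscillatory functions.

\textbf{2.} Theorem \ref{t2} with $\lambda^{-n/2}\leq v\ll1$ and \eqref{holder} show that the exponent $p/(p-1)$ cannot be lowered for any $p$. In particular, the conjecture \eqref{conj} fails on every closed manifold. (The transport inequality behind \eqref{known} was known to be sharp \cite{CMO}, but that example has no spectral gap.)

\textbf{3.} The conjecture is nevertheless correct when the mass of $f$ is spread out, in the sense that $\gtrsim\lambda^{n/2}$ disjoint balls of radius $\lambda^{-1/2}$ each carry mass $\gtrsim\lambda^{-n/2}\|f\|_{L^1}$. This is a consequence of the following local form of the inequality.

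\begin{proposition}\label{p1}
Let $M$ be closed, $f\in C^0(M)$ and $\Pi_\lambda f=0$. For every family of disjoint balls $B_i$ of radius $\lambda^{-1/2}$,
$$ \Hn(Z(f))\gtrsim\sum_i\left(\frac{\|f\|_{L^1(B_i)}}{\|f\|_{L^\infty}}\right)^{1-\frac1n}.$$
\end{proposition}

\subsection{A refinement for finite sums.}
Letting $v\to0$ in Theorem \ref{t2} shows that a spectral gap alone does not bound the zero set from below. Our deepest result is that, for analytic metrics, an upper bound on the frequencies is all that is missing.

\begin{theorem}\label{t3}
Let $(M,g)$ be closed and real-analytic. Every $f=\sum_{\lambda<\lambda_k\leq\mu}a_k\phi_k$ satisfies
$$ \Hn(Z(f))\gtrsim\sqrt\lambda\left(\frac\lambda\mu\right)^{\frac{n-1}2}\left(\log\frac{e\mu}\lambda\right)^{-n-2}.$$
On $\T^n=\mathbb R^n/(2\pi\mathbb Z)^n$, the exponent $-n-2$ can be replaced by $-2$. Conversely, whenever $(\lambda,\mu]$ contains an eigenvalue of $\T^n$, some such $f$ on $\T^n$ has $\Hn(Z(f))\lesssim\sqrt\lambda\,(\lambda/\mu)^{(n-1)/2}$.
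\end{theorem}

By Weyl's law, a combination of the $i$-th through $j$-th nonconstant eigenfunctions therefore vanishes on a set of measure $\gtrsim i/j^{1-1/n}$, up to a power of $\log(ej/i)$. For $n=1$ this expression is Sturm's bound. The logarithm only involves the ratio $\mu/\lambda$, so it is harmless when the eigenvalues are comparable. The upper bound of \cite{Lin,JL} then gives the following at once.

\begin{corollary}
Let $(M,g)$ be closed and real-analytic and let $A>1$. For all $\lambda\geq1$ and all real coefficients $a_k$ that are not all zero,
$$ \Hn\Big\{x\in M:\sum_{\lambda<\lambda_k\leq A\lambda}a_k\phi_k(x)=0\Big\}\sim_{A}\sqrt\lambda.$$
\end{corollary}

Two questions remain open. We do not know whether the logarithm in Theorem \ref{t3} can be removed. Nor do we know whether analyticity is needed; the statement for smooth metrics would contain Logunov's theorem.

\section{Proofs}

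The letters $c,C$ denote positive constants that may change from line to line. Given a continuous $f$, we set $s=1$ on $\{f>0\}$ and $s=-1$ elsewhere, so that $fs=|f|$. When proving lower bounds we may assume $\Hn(Z(f))<\infty$. The boundary of $\{f>0\}$ lies in $Z(f)$, so $s$ has bounded variation \cite[Proposition 3.62]{AFP} and
\begin{equation}\label{bv}
\int_M|\nabla s|\leq 2\,\Hn(Z(f)).
\end{equation}

\subsection{Proof of Theorem \ref{t1}}
The heat flow destroys most of $f$ in time $\sim 1/\lambda$. By symmetry of the heat kernel, it must change $s$ substantially on a set carrying much of the mass of $f$, and it can only change $s$ through the zero set. The last step is Ledoux's semigroup argument \cite{Le}, which was used for indeterminacy estimates in \cite{DPF}; smooth spectral cutoffs were used to remove the logarithm in \cite{CMO}. We need two standard facts. The first is the gradient estimate $\|\nabla e^{t\Delta}h\|_{L^\infty}\lesssim t^{-1/2}\|h\|_{L^\infty}$ (see \cite{Wa}). The second follows from Gaussian heat kernel bounds \cite{DOS}: there is $k=k(n)$ such that $\|\beta(-\Delta/\Lambda)\|_{L^1\to L^1}\lesssim\|\beta\|_{C^k}$ for all $\Lambda\geq1$ and all $\beta$ supported in $[1/2,2]$.

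\begin{proof}[Proof of Theorem \ref{t1}]
Fix a smooth $\beta$ supported in $[1/2,2]$ with $\sum_{j\geq0}\beta(2^{-j}\xi)=1$ for $\xi\geq1$, and let $t=T/\lambda$ with $T\geq1$. Applying the second fact to $e^{-2^jT\xi}\beta(\xi)$ with $\Lambda=2^j\lambda$ gives
$$ \|e^{t\Delta}(f-\Pi_\lambda f)\|_{L^1}\leq C\sum_{j\geq0}(2^jT)^ke^{-2^{j-1}T}\|f\|_{L^1}\leq\frac1{12}\|f\|_{L^1}$$
for a sufficiently large constant $T$. Hence $\|e^{t\Delta}f\|_{L^1}\leq\frac13\|f\|_{L^1}$. The function $w=\frac12|s-e^{t\Delta}s|$ takes values in $[0,1]$, and
$$ \|f\|_{L^1}=\int_M f\,(s-e^{t\Delta}s)+\int_M s\,e^{t\Delta}f\leq2\int_M|f|w+\frac13\|f\|_{L^1}.$$
Among functions $0\leq w\leq1$ with a given integral, $\int|f|w$ is maximized by an indicator function. Therefore $\|w\|_{L^1}\geq V(f)$. On the other hand, for smooth $h$,
$$ \left|\int_M(s-e^{t\Delta}s)h\right|=\left|\int_0^t\int_M s\,\Delta e^{\tau\Delta}h\;d\tau\right|\lesssim\sqrt t\,\|h\|_{L^\infty}\int_M|\nabla s|,$$
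where the Neumann condition excludes boundary terms. By \eqref{bv}, $V(f)\lesssim\lambda^{-1/2}\Hn(Z(f))$.

Finally, $|\int f|=|\int\Pi_\lambda f|\leq\frac14\|f\|_{L^1}$. Each of the sets $\{f>0\}$ and $\{f<0\}$ thus carries at least $3/8$ of the mass and has volume at least $V(f)$. The isoperimetric inequality on $M$ gives $\Hn(Z(f))\gtrsim V(f)^{1-1/n}$. The $L^p$ bound follows from \eqref{holder}.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
The examples in \cite{St1,St2} cancel the low frequencies of a constant background by thin spikes, one in each ball of wavelength size. We use a background that is concentrated on a small set. Where the background is small the spikes can be made very thin, and they then add little to the zero set. Exact orthogonality is obtained by a perturbation argument of the kind used to construct quadrature rules \cite{FM}. We use the standard kernel estimate on closed manifolds (see \cite{FM}): for fixed $\beta\in C_c^\infty(\mathbb R)$ and $\ell=\sqrt\lambda$, the operator $S=\beta(-\Delta/\lambda)$ satisfies
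\begin{equation}\label{kernel}
|S(x,y)|+\ell^{-1}|\nabla_yS(x,y)|\lesssim\ell^n(1+\ell d(x,y))^{-5n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $x_*\in M$, put $\rho=\max(v^{1/n},1/\ell)$ and
$$ W(x)=v\rho^{-n}\left(1+d(x,x_*)/\rho\right)^{-3n}\leq1.$$
Then $W(y)\leq W(x)(1+\ell d(x,y))^{3n}$ and, because $3(n-1)>n$,
\begin{equation}\label{W}
\int_MW\sim v,\qquad \ell\int_MW^{1-\frac1n}\lesssim\ell\rho\,v^{1-\frac1n}\leq\ell v+v^{1-\frac1n}.
\end{equation}
Let $\varepsilon$ be a small constant and $\{x_j\}$ a maximal $\varepsilon/\ell$-separated set with Voronoi cells $U_j$. Let $B_j\subset U_j$ be the ball around $x_j$ of radius $r_j=\varepsilon W(x_j)^{1/n}/(4\ell)$. Let $b_j\geq0$ be a smooth radial bump that vanishes outside $B_j$, is strictly decreasing in the radius inside $B_j$, has integral $1$ and satisfies $b_j\lesssim r_j^{-n}$. Choose a smooth function $f_0\sim W$ that is constant on each $B_j$, and define
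$$ \mathcal Ah=\sum_j\Big(\int_{U_j}h\Big)b_j,\qquad \|h\|_W=\sup_M\frac{|h|}W.$$
Take $\beta=1$ on $[0,1]$. On each $U_j$ the function $h-\mathcal Ah$ has integral zero and $L^1$ norm at most $2\int_{U_j}|h|$. Thus \eqref{kernel} gives
$$ |S(h-\mathcal Ah)(x)|\leq C\varepsilon\int_M\ell^n(1+\ell d(x,y))^{-5n}|h(y)|\,dy\leq C\varepsilon\|h\|_WW(x)$$
with $C$ independent of $\varepsilon$. Similarly $\|Sf_0\|_W\lesssim1$. We fix $\varepsilon$ so small that $C\varepsilon\leq1/2$. The equation
$$h=Sf_0+S(h-\mathcal Ah)$$
then has a continuous solution with $\|h\|_W\lesssim1$. Since $\Pi_\lambda S=\Pi_\lambda$, the function $f=f_0-\mathcal Ah$ satisfies $\Pi_\lambda f=0$.

We have $|\int_{U_j}h|\lesssim r_j^n$ and hence $\|f\|_{L^\infty}\lesssim1$. Outside the balls $B_j$ we have $f=f_0>0$, so $\|f\|_{L^1}\gtrsim v$. Inside $B_j$ the zero set is a geodesic sphere, a point or empty. By \eqref{W},
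$$ \Hn(Z(f))\lesssim\sum_jr_j^{n-1}\lesssim\ell\int_MW^{1-\frac1n}\lesssim\ell v+v^{1-\frac1n}.$$
By \eqref{holder}, $3V(f)\geq\|f\|_{L^1}/\|f\|_{L^\infty}\gtrsim v$. Theorem \ref{t1} now yields both $V(f)\lesssim v$ and the matching lower bound for the zero set.
\end{proof}

\subsection{Proof of Proposition \ref{p1}}
\begin{proof}
Normalize $\|f\|_{L^\infty}=1$ and let $r=T/\sqrt\lambda$ for a large constant $T$. We may assume that $r$ is small: otherwise $\lambda$ and the number of balls are bounded, and Theorem \ref{t1} applies. Let $\{x_j\}$ be a maximal $r$-separated set and $m_j=\int_{B(x_j,r)}|f|$. Let $0\leq\chi_j\leq1$ be $1/r$-Lipschitz, equal to $1$ on $B(x_j,r)$ and equal to $0$ outside $B(x_j,2r)$. Take $\beta$ supported in $[-1,1]$ with $\beta(0)=1$. Then $S1=1$, so \eqref{kernel} gives
$$|\chi_j-S\chi_j|(x)\lesssim T^{-1}(1+d(x,x_j)/r)^{-3n}.$$
Moreover $\int fS\chi_j=0$ and $\int|f|\chi_j=|\int f\chi_j|+2\min_\pm\int f_\pm\chi_j$. The relative isoperimetric inequality in $B(x_j,2r)$ yields
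$$ m_j\leq\frac CT\sum_k\left(1+\frac{d(x_j,x_k)}r\right)^{-3n}m_k+C\,\Hn\big(Z(f)\cap B(x_j,2r)\big)^{\frac n{n-1}}.$$
We raise this to the power $1-1/n$, use subadditivity and sum over $j$. Since $3(n-1)>n$, the first term can be absorbed for large $T$, and $\sum_jm_j^{1-1/n}\lesssim\Hn(Z(f))$. The claim follows because the balls $B(x_j,r)$ cover $M$ and each meets $O(T^n)$ of the $B_i$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}: flattening a trigonometric polynomial}
Multiplying $f$ by a positive function does not change its zero set. We look for a multiplier that makes $f$ as flat as possible and has such low degree that a spectral gap survives. A classical object from the theory of orthogonal polynomials does this: the reciprocal of the Christoffel function, taken for the weight $|f|$.

Let $\cT_D$ be the space of complex trigonometric polynomials on $\T^n$ with frequencies $|k|_\infty\leq D$. Its elements extend to entire functions of $z=x+iy\in\C^n$. In this subsection constants depend only on $n$.

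\begin{proposition}\label{p2}
Let $D\geq2$ and $m>3D$ be integers and let $\kappa=m/D$. Let $F\in\cT_m$ be real, nonzero and orthogonal to $\cT_{3D}$. There is a positive function $K$ on $\T^n$ such that
\begin{enumerate}
\item[(a)] $\int_{\T^n}|F|K=(2D+1)^n$;
\item[(b)] $\|F\|_{L^\infty}\|K\|_{L^\infty}\leq m^n\kappa^{12nD}$;
\item[(c)] $FK=\operatorname{div}X$ for a smooth vector field with $\|X\|_{L^\infty}\lesssim m^{n-1}(\log\kappa)^2$.
\end{enumerate}
\end{proposition}

We equip $\cT_D$ with the norm $\|P\|_F^2=\int_{\T^n}|P|^2|F|$, take any orthonormal basis $(P_i)$ and define
$$ K(z)=\sum_i|P_i(z)|^2=\max_{\|P\|_F=1}|P(z)|^2>0.$$
Then (a) is immediate. If $\|P\|_F=1$, then $FP^2\in\cT_{2m}$ has $L^1$ norm $1$, so its $(4m+1)^n$ Fourier coefficients are bounded by $(2\pi)^{-n}$. Therefore
\begin{equation}\label{nik}
|F(z)|K(z)\leq m^ne^{2m|y|_1}\qquad\mbox{for all }z\in\C^n.
\end{equation}
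On $\T^n$ we write $G=FK$. This function lies in $\cT_{2m}$, is orthogonal to $\cT_D$ and has $\|G\|_{L^1}/\|G\|_{L^\infty}\geq\kappa^{-n}$. Theorem \ref{t1} applied to $G$ already gives $\Hn(Z(F))\gtrsim D\kappa^{-n}$. Part (c) is what produces the optimal power $\kappa^{1-n}$, and (b) is needed to pass to other manifolds.

\begin{proof}[Proof of (b)]
Translate so that $|F(0)|=\|F\|_{L^\infty}$, and let $\|P\|_F=1$. We regard $F$ and $P$ as Laurent polynomials in $w_j=e^{iz_j}$. Let $\mathcal M(\cdot)$ denote the geometric mean of the modulus over the torus $\{|w_j-1|=1/\kappa\mbox{ for all }j\}$, on which $|y_j|\leq2/\kappa$. The sub-mean value inequality for $\log|F|$ and \eqref{nik} give
$$|F(0)|\,\mathcal M(P)^2\leq\mathcal M(FP^2)\leq m^ne^{4nD}.$$
Write $(w_1\cdots w_n)^DP=\sum_\alpha c_\alpha\prod_j(\kappa(w_j-1))^{\alpha_j}$ with $0 \leq \alpha_j\leq2D$. Since $\mathcal M(w_j)=1$, Mahler's inequality \cite{Ma} reads $|c_\alpha|\leq\mathcal M(P)\prod_j\binom{2D}{\alpha_j}$. Hence $\|P\|_{L^\infty}\leq(1+2\kappa)^{2nD}\mathcal M(P)$. It remains to note that $e(1+2\kappa)\leq\kappa^3$ for $\kappa\geq3$.
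\end{proof}

For (c) we need a standard fact about plurisubharmonic functions, whose proof we include.

\begin{lemma}\label{l1}
Let $\varphi$ be smooth and plurisubharmonic near the closed unit ball of $\C^n$, with mean at most $\varphi(0)+R$ over the unit sphere. There is a holomorphic function $H$ on a ball $B(0,c)$, $c=c(n)$, on which $\varphi-2\re H\leq CR$ and $\|\varphi-2\re H\|_{L^1}\leq CR$.
\end{lemma}

\begin{proof}
Let $h$ be the harmonic function with the same boundary values as $\varphi$. Then $p=h-\varphi\geq0$ is superharmonic with $p(0)\leq R$, so $\|p\|_{L^1}\lesssim R$. The complex Hessian of $\varphi$ is positive semidefinite, so $|\varphi_{j\bar k}|\leq\Delta\varphi=-\Delta p$. The function $h_{j\bar k}=\varphi_{j\bar k}+p_{j\bar k}$ is harmonic. Convolving it with a fixed radial mollifier $\varrho\geq0$ gives
$$|h_{j\bar k}|\leq|p*\Delta\varrho|+|p*\varrho_{j\bar k}|\lesssim R\qquad\mbox{on }B(0,1/2).$$
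Expand $h=\sum c_{\alpha\beta}z^\alpha\bar z^\beta$. By the derivative estimates for harmonic functions, the series converges absolutely on a ball whose radius depends only on $n$, and $|c_{\alpha\beta}|\leq C^{|\alpha|+|\beta|}R$ whenever both $\alpha$ and $\beta$ are nonzero. The other terms add up to $2\re H$ with $H$ holomorphic. Thus $|h-2\re H|\lesssim R$ on a ball $B(0,c)$, and the lemma follows from $\varphi=h-p$.
\end{proof}

Let $\delta=\kappa^{-2n-4}$ and let $\nu$ be the least integer with $(4/5)^{2\nu}\leq\delta$. Then $\log(1/\delta)\leq\nu\lesssim\log\kappa$. Define
$$ b(x)=\prod_{j=1}^n\frac{\mathbf 1_{[-3/2,3/2]}(x_j)}{(1+x_j^{2\nu})^2},\qquad b_r(x)=b(x/r).$$
The mass of $|G|$ in a cube of side $r$ may be as large as $(mr)^n$. The next lemma is the heart of the proof: all but roughly $(mr)^{n-1}$ of this mass cancels within the cube, even if the cube is much smaller than the wavelength $1/D$.

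\begin{lemma}\label{l2}
For $0<r\leq1/D$ we have $\|G*b_r\|_{L^\infty}\lesssim(mr)^{n-1}\log\kappa$.
\end{lemma}

The reason is that $\sqrt{b_r}$ is essentially a rational function with poles on few hyperplanes. It takes few linear conditions to make $P\in\cT_D$ nearly vanish along the relevant parts of these hyperplanes. For such $P$, the function $\sqrt{b_r}P$ is very close to a polynomial $Q$ of low degree, and $\int F|Q|^2=0$.

\begin{proof}
By translation it suffices to estimate $\int b_rG$. Put $R=mr\leq\kappa$ and $I=[-3r/2,3r/2]^n$. The trivial bound $Cr^n\sup_I|G|$ and \eqref{nik} prove the claim if $R\leq\nu$ or if $\sup_I|G|\leq m^n/\kappa$. We may therefore assume that
$$ \nu\leq R\leq\kappa\qquad\mbox{and}\qquad|G(x_0)|\geq m^n/\kappa\quad\mbox{for some }x_0\in I.$$
We use the rescaled variable $\zeta=z/r$ alongside $z$.

\smallskip
\textit{Step 1. A weight.} The function $\varphi=\log K$ is smooth, periodic and plurisubharmonic. For a plurisubharmonic $u$, let $u^{[\rho]}\geq u$ denote its convolution with a fixed smooth radial probability density on the unit ball of $\C^n$, rescaled to radius $\rho$. Set
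$$ \psi=\Big(\max\big\{\varphi,\ \varphi^{[r]}-2nR\big\}\Big)^{[1/m]}.$$
This function is again smooth, periodic and plurisubharmonic, and $\psi-2D|y|_1$ is bounded above. Since $\log|F|$ is plurisubharmonic, $u^{[\rho]}+\log|F|\leq(u+\log|F|)^{[\rho]}$. Using this twice, we obtain from \eqref{nik}
\begin{equation}\label{psi}
K\leq e^\psi\qquad\mbox{and}\qquad|F|e^\psi\lesssim m^ne^{2m|y|_1}.
\end{equation}
Let $B$ be a large constant. The mean of $\varphi-\varphi(x_0)$ over the sphere of radius $Br$ around $x_0$ is at most that of $\log(|F|K)-\log|G(x_0)|$, and hence at most $2nBR+\log\kappa\lesssim R$. Lemma \ref{l1} gives a holomorphic $H$ on $\{|\zeta|_\infty\leq12\}$ such that $\varphi-2\re H$ is at most $CR$ there and has $L^1(d\zeta)$ norm at most $CR$. Radial convolution does not change $\re H$, so $|\varphi^{[r]}-2\re H|\lesssim R$ for $|\zeta|_\infty\leq11$. The same bound then holds for the maximum in the definition of $\psi$. The last convolution has radius $1/R$ in the variable $\zeta$, so $\tilde\psi=\psi-2\re H$ satisfies
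\begin{equation}\label{lip}
|\tilde\psi|\lesssim R\qquad\mbox{and}\qquad|\nabla_\zeta\tilde\psi|\lesssim R^2\qquad\mbox{for }|\zeta|_\infty\leq10.
\end{equation}

\smallskip
\textit{Step 2. A subspace.} Let $\tau$ range over the $2\nu$ roots of $1+\tau^{2\nu}=0$, and let $N=\lceil C_0R\rceil$ for a large constant $C_0$. Let $E\subset\cT_D$ consist of those $P$ for which, for every $j$ and $\tau$, the restrictions of $Pe^{-H}$ and $\partial_{\zeta_j}(Pe^{-H})$ to the hyperplane $\{\zeta_j=\tau\}$ vanish to order $N$ at the origin of the other $n-1$ variables. Then
\begin{equation}\label{codim}
\operatorname{codim}E\leq4n\nu N^{n-1}\lesssim R^{n-1}\log\kappa.
\end{equation}
Choose the orthonormal basis of $\cT_D$ so that $P_1,\dots,P_d$ span $E$, and put $K_E=\sum_{i\leq d}|P_i|^2\leq e^\psi$.

The holomorphic vector $\mathbf p=(P_ie^{-H})_{i\leq d}$ satisfies $|\mathbf p|\leq e^{\tilde\psi/2}$. By \eqref{lip} and Cauchy's inequality on discs of radius $R^{-2}$,
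$$|\partial_{\zeta_j}^k\mathbf p|\lesssim R^{2k}e^{\tilde\psi/2}\leq e^{CR}\qquad\mbox{for }k\leq2,\ |\zeta|_\infty\leq9.$$
On $\{\zeta_j=\tau,\ |\zeta|_\infty\leq4\}$, the Schwarz lemma gives $|\mathbf p|+|\partial_{\zeta_j}\mathbf p|\leq2^{-N}e^{CR}$. This is at most $\delta^2e^{\tilde\psi/2}$ if $C_0$ is large, by \eqref{lip} and $\log(1/\delta)\leq R$. Since $\delta R^2\leq1$, Taylor's formula in $\zeta_j$ now shows that
\begin{equation}\label{small}
K_Ee^{-\psi}\lesssim\delta^4R^8\qquad\mbox{if }|\zeta|_\infty\leq4\mbox{ and }|\zeta_j-\tau|\leq2\delta\mbox{ for some }j,\tau.
\end{equation}

\smallskip
\textit{Step 3. A cutoff.} Fix a smooth $0\leq\theta\leq1$ with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$. For $\xi\in\C$ let
$$ \omega(\xi)=\frac{\theta(|\xi|/2)}{1+\xi^{2\nu}}\prod_\tau\Big(1-\theta\big(|\xi-\tau|/\delta\big)\Big),\qquad\mbox{and put}\qquad\chi=\prod_{j=1}^n\omega(\zeta_j).$$
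The discs $|\xi-\tau|\leq2\delta$ are disjoint. They lie in $|\operatorname{Im}\xi|\geq1/(2R)$, because $|\operatorname{Im}\tau|\geq1/\nu$. In particular $\chi=\sqrt{b_r}$ on $I$. Partial fractions give $|1+\xi^{2\nu}|^{-1}\leq\frac1{2\nu}\sum_\tau|\xi-\tau|^{-1}$. Hence $\int_\C|\omega|^2\lesssim\log(1/\delta)\leq\kappa$, and $|\bar\partial\omega|\lesssim\delta^{-2}$ on the discs. On the rest of $\{|\xi|<2\}$ the function $\omega$ is holomorphic, and $|\omega|+|\bar\partial\omega|\lesssim\delta$ for $|\xi|\geq5/4$. Let $\chi_{\rm out}=\chi\mathbf 1_{\{|\zeta|_\infty\geq5/4\}}$. Using \eqref{small} near the poles and $K_E\leq e^\psi$ elsewhere, we get
\begin{equation}\label{data}
\int_{\C^n}\big(|\bar\partial_\zeta\chi|^2+|\chi_{\rm out}|^2\big)K_Ee^{-\psi}\,d\zeta\lesssim\kappa^{n-1}\big(\nu\delta^2R^8+\delta^2\big)\lesssim\kappa^{-3n}.
\end{equation}
Here and below, $d\zeta$ and $dz$ denote Lebesgue measure on $\C^n$.

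\smallskip
\textit{Step 4. Correction to a polynomial.} Since $4r\leq2$, we may regard $\chi$ as a compactly supported function on $Y=\C^n/(2\pi\mathbb Z)^n$. The weight $\Psi=\psi+\sum_j\log\cosh(Dy_j)$ is strictly plurisubharmonic on $Y$. Its Levi form is $\gtrsim D^2$ on the support of $\chi$, where $|y_j|\leq4/D$.

We use H\"ormander's theorem \cite[Lemma 4.4.1]{Ho1}: on a pseudoconvex domain, if the Levi form of $\Psi$ is bounded below by a continuous function $\sigma>0$, then each $\bar\partial$-closed $(0,1)$-form $\alpha$ with $\int|\alpha|^2e^{-\Psi}/\sigma<\infty$ equals $\bar\partial u$ for some $u$ with $\int|u|^2e^{-\Psi}\leq2\int|\alpha|^2e^{-\Psi}/\sigma$. It applies to $Y$ through the coordinates $w_j=e^{iz_j}\in\C\setminus\{0\}$. These are uniformly bi-Lipschitz on the support of $\chi$, and their Jacobian only adds a pluriharmonic term to the weight. For $i\leq d$ we obtain $u_i$ with
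\begin{equation}\label{hor}
\bar\partial u_i=P_i\,\bar\partial\chi,\qquad\int_Y|u_i|^2e^{-\Psi}dz\lesssim(Dr)^{-2}\int_Y|P_i|^2|\bar\partial_\zeta\chi|^2e^{-\psi}dz.
\end{equation}
The function $Q_i=\chi P_i-u_i$ is holomorphic on $Y$ and $\int_Y|Q_i|^2e^{-3D|y|_1}dz<\infty$. By Parseval's identity,
$$\sum_k|\widehat{Q_i}(k)|^2\int_{\mathbb R^n}e^{-2k\cdot y-3D|y|_1}dy<\infty,$$
so only frequencies $|k|_\infty<3D/2$ occur. On $\T^n$ we thus have $|Q_i|^2\in\cT_{3D}$, and
\begin{equation}\label{orth}
\int_{\T^n}F|Q_i|^2=0.
\end{equation}

\smallskip
\textit{Step 5. Conclusion.} For $x\in\T^n$ consider the polydisc of radius $1/(4m)$ around $x$. If $x\in I$, then $\chi$ and $u_i$ are holomorphic on it, and $\sqrt{b_r}P_i-Q_i=u_i$ at $x$. If $x\notin I$, then $|Q_i|\leq|u_i|+|\chi_{\rm out}P_i|$ on it, and $\sqrt{b_r}P_i-Q_i=-Q_i$ at $x$. We apply the sub-mean value inequality to $|Fu_i^2|$ in the first case and to $|FQ_i^2|$ in the second, and integrate over $x$. This gives
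$$ \|\sqrt{b_r}P_i-Q_i\|_F^2\lesssim m^n\int_{|y|_\infty\leq1/m}|F|\big(|u_i|^2+|\chi_{\rm out}P_i|^2\big)dz.$$
On this strip $|F|\lesssim m^ne^{-\Psi}$ by \eqref{psi}. We sum over $i$ and use \eqref{hor}, \eqref{data}, $dz=r^{2n}d\zeta$ and $(Dr)^{-1}=\kappa/R \geq 1$:
$$ \mathcal E:=\sum_{i\leq d}\|\sqrt{b_r}P_i-Q_i\|_F^2\lesssim R^{2n}(\kappa/R)^2\kappa^{-3n}\leq\kappa^{-n}.$$
Also $\sum_i\|\sqrt{b_r}P_i\|_F^2=\int b_r|G|\lesssim R^n\leq\kappa^n$. By \eqref{orth} and the Cauchy--Schwarz inequality,
$$ \Big|\sum_{i\leq d}\int_{\T^n}Fb_r|P_i|^2\Big|=\Big|\sum_{i\leq d}\int_{\T^n}F\big(b_r|P_i|^2-|Q_i|^2\big)\Big|\lesssim\mathcal E^{1/2}\kappa^{n/2}+\mathcal E\lesssim1.$$
Each of the remaining terms in $\int b_rG=\sum_i\int Fb_r|P_i|^2$ has modulus at most $1$, and \eqref{codim} bounds their number.
\end{proof}

\begin{proof}[Proof of (c)]
Fix an even $\beta\in C_c^\infty((-1,1)^n)$ equal to $1$ on $[-1/2,1/2]^n$. The frequencies of $G$ satisfy $D<|k|_\infty\leq2m$. Therefore $G=\sum_rG_r$, where
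$$\widehat{G_r}(k)=(\beta(rk)-\beta(2rk))\widehat G(k)$$
and $r=2^{-j}/D$, $j\geq1$, takes $O(\log\kappa)$ values. The Fourier transform $\widehat b(\xi)=\int b(x)e^{-ix\cdot\xi}dx$ is $\gtrsim1$ on $[-1,1]^n$, because $3/2<\pi/2$. Each of its derivatives is bounded uniformly in $\nu$. Consequently
$$ \gamma(\xi)=-\frac{i\xi}{|\xi|^2}\,\frac{\beta(\xi)-\beta(2\xi)}{\widehat b(\xi)}$$
is the Fourier transform of a vector field with $L^1(\mathbb R^n)$ norm $\lesssim1$. Define $X_r$ by
$$\widehat{X_r}(k)=r^{1-n}\gamma(rk)\,\widehat{G*b_r}(k)=r\,\gamma(rk)\,\widehat b(rk)\,\widehat G(k).$$
Then $\operatorname{div}X_r=G_r$, and Lemma \ref{l2} gives $\|X_r\|_{L^\infty}\lesssim m^{n-1}\log\kappa$. We take $X=\sum_rX_r$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}: the lower bounds}
In a coordinate chart, a suitable cutoff of $f$ is exponentially close to a trigonometric polynomial with a spectral gap. By Proposition \ref{p2}(b), the error remains negligible after multiplication by $K$, provided we lower $D$ by a logarithmic factor.

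\begin{proof}
Write $\ell=\sqrt\lambda$, $L=\sqrt\mu$ and $\Gamma=\log(e\mu/\lambda)$, and normalize $\|f\|_{L^2}=1$. Fix finitely many analytic charts, each defined near $[-\pi,\pi]^n$, such that the images of $[-1,1]^n$ cover $M$.

As in \cite{Lin,JL}, the function $U(x,t)=\sum a_k\phi_k(x)e^{\sqrt{\lambda_k}t}$ is harmonic on $M\times\mathbb R$, and $\|U(\cdot,t)\|_{L^2}\leq e^{L|t|}$. Analytic elliptic regularity \cite{MN} gives, for $0<\rho\leq\rho_0(M,g)$,
$$|\partial_x^\alpha U(x,0)|\leq C^{|\alpha|+1}|\alpha|!\,\rho^{-|\alpha|-(n+1)/2}\|U\|_{L^2(B((x,0),\rho))}.$$
Taking $\rho=\rho_0(|\alpha|+1)/(2L)$, we find that in every chart
\begin{equation}\label{bern}
|\partial^\alpha f|\leq C^{|\alpha|+1}L^{|\alpha|+n/2}\qquad\mbox{for }|\alpha|\leq L.
\end{equation}
In particular $\|f\|_{L^1}/\|f\|_{L^\infty}\geq\|f\|_{L^\infty}^{-2}\gtrsim L^{-n}$, and Theorem \ref{t1} gives
\begin{equation}\label{triv}
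\Hn(Z(f))\gtrsim L^{1-n}.
\end{equation}

\textit{The torus.} Take $F=f$, $D=\lfloor\ell/(3\sqrt n)\rfloor$ and $m=\lceil L\rceil$. If $D<2$, then \eqref{triv} suffices. Otherwise Proposition \ref{p2} and \eqref{bv} give the desired bound
$$ \ell^n\lesssim\int_{\T^n}FKs\leq\|X\|_{L^\infty}\int_{\T^n}|\nabla s|\lesssim L^{n-1}\Gamma^2\,\Hn(Z(f)).$$

\textit{The general case.} By \eqref{triv} we may assume $\ell\geq C_*\Gamma$, where the large constant $C_*$ is chosen last. Then $\log L\leq\log\ell+\Gamma$ is as small a fraction of $\ell$ as we wish. Choose a chart in which $\sup_{[-1,1]^n}|f|\gtrsim1$, and let $J=2\lfloor\varepsilon\ell\rfloor$ for a small constant $\varepsilon$. There is an Ehrenpreis cutoff \cite[\S1.4]{Ho2}, that is, a function $\eta\in C_c^\infty((-2,2)^n)$ with $0\leq\eta\leq1$, $\eta=1$ on $[-1,1]^n$ and $|\partial^\alpha\eta|\leq(CJ)^{|\alpha|}$ for $|\alpha|\leq J$. We regard $h=\eta f$ as a function on $\T^n$.

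By \eqref{bern} and $J$ integrations by parts, $|\widehat h(k)|\leq CL^{n/2}(CL/|k|_\infty)^J$. With $m=\lceil C_1L\rceil$ for a large constant $C_1$, it follows that
$$\sum_{|k|_\infty>m}|\widehat h(k)|\lesssim L^{3n/2}e^{-J}.$$
For $|k|_\infty\leq J$ we write $(2\pi)^n\widehat h(k)=\int_Mfw$ with $w=\eta e^{-ik\cdot x}(\det g)^{-1/2}$. Then $|\partial^\alpha w|\leq C(CJ)^{|\alpha|}$ for $|\alpha|\leq J$. The value of $\Delta^{J/2}w$ at a point only depends on the Taylor polynomial of $w$ of degree $J$ there. This polynomial is bounded by $Ce^{CJ}$ on a complex polydisc of fixed radius, on which the coefficients of $\Delta$ are holomorphic and bounded. Cauchy's inequality on $J/2$ nested polydiscs gives $|\Delta^{J/2}w|\leq(CJ)^J$. Since $\Pi_\lambda f=0$,
$$ |\widehat h(k)|\leq\ell^{-J}\|\Delta^{J/2}w\|_{L^2}\leq(CJ/\ell)^J\leq e^{-J}$$
once $\varepsilon$ is fixed small enough. Let $F$ be the part of the Fourier series of $h$ with $J<|k|_\infty\leq m$. For large $C_*$ we have shown that
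$$\|F-h\|_{L^\infty}\leq e^{-J/2}\qquad\mbox{and hence}\qquad\|F\|_{L^\infty}\gtrsim1.$$

Now let $D=\lfloor\varepsilon'\ell/\Gamma\rfloor$ with $0<\varepsilon'\leq1/2$. Then $\kappa=m/D$ satisfies $\log\kappa\leq C\Gamma\log(1/\varepsilon')$. We fix $\varepsilon'$ so small that $3D\leq J$ and $12nD\log\kappa\leq J/8$. For large $C_*$ we have $D\geq2$, so Proposition \ref{p2} applies to $F$, and (b) gives $\|K\|_{L^\infty}\leq e^{J/4}$.

Let $\bar s$ be the mean of $s$ over $(-\pi,\pi)^n$. Fix $\eta_1\in C_c^\infty((-\pi,\pi)^n)$ with $0\leq\eta_1\leq1$ and $\eta_1=1$ on $[-2,2]^n$. The function $u=\bar s+\eta_1(s-\bar s)$ on $\T^n$ satisfies $|u|\leq1$ and $hu=|h|$. By Poincar\'e's inequality and \eqref{bv}, $\int_{\T^n}|\nabla u|\lesssim\Hn(Z(f))$. Since $Fu\geq|F|-2e^{-J/2}$, parts (a) and (c) yield
$$ D^n\leq(2D+1)^n-Ce^{-J/4}\leq\int_{\T^n}FKu\lesssim m^{n-1}(\log\kappa)^2\,\Hn(Z(f)).$$
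Thus $\Hn(Z(f))\gtrsim\ell^nL^{1-n}\Gamma^{-n-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}: the example}
\begin{proof}
If $\mu/\lambda$ is bounded, a plane wave will do. Otherwise let $q=\lfloor\sqrt\lambda\rfloor+1$ and $k=\lfloor\sqrt\mu/(2q\sqrt n)\rfloor$, which is large. The Jackson kernel $T(t)=(\sin(kt/2)/\sin(t/2))^4$ satisfies $\int\sin^2(t/2)T(t)dt\lesssim k^{-2}\int T(t)dt$. For a large constant $A$ we can therefore choose $c_k>0$ so that
$$ Q(x)=c_k\Big(\frac A{k^2}-\sum_{j=1}^n\sin^2\frac{x_j}2\Big)\prod_{j=1}^nT(x_j)\in\cT_{2k}$$
has mean $1$. All frequencies of $f(x)=1-Q(qx)$ have length between $q>\sqrt\lambda$ and $2kq\sqrt n\leq\sqrt\mu$.

The set $\{Q>0\}$ lies in a cube of side $O(1/k)$. On a line parallel to a coordinate axis that meets this set, $Q$ is a trigonometric polynomial with only real zeros, and $O(1)$ of them lie in the cube. Between consecutive zeros $\log|Q|$ is strictly concave, so the line meets $\{Q=1\}$ in $O(1)$ points. Summing over the $n$ coordinate projections gives $\Hn\{Q=1\}\lesssim k^{1-n}$. Hence
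$$\Hn(Z(f))\lesssim qk^{1-n}\sim\sqrt\lambda\,(\lambda/\mu)^{\frac{n-1}2}.$$
\end{proof}

\end{document}
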